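\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\maps}{\colon}
\newcommand{\ten}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pv}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}

\title{Two-sided duals and the embedding problem\\ for monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

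\begin{abstract}
Every monoidal category is known to embed fully and faithfully into one
with left and right duals. We study what happens when the two duals are
required to agree. If the embedding need only preserve the tensor
product, there is no obstruction at all: every small linear monoidal
category is a full subcategory, closed under tensor product, of a
spherical pivotal category. It follows that planar isotopy proves no new
equations in any monoidal theory whose generators have nonempty source
and target. If the embedding must also preserve the unit, there are
obstructions, and we show that no finite list of first-order axioms
accounts for them. For each $m$ we construct a symmetric monoidal
category with finite hom-sets that embeds into no pivotal category,
although any $m$ of its morphisms lie in a monoidal subcategory that
embeds into a compact closed category. The same examples therefore
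apply to embeddings into spherical, ribbon, compact closed and traced
categories.
\end{abstract}

\section{Introduction}

This paper concerns the problem of deciding which monoidal categories
can be enlarged so that each object acquires a single dual serving on
both sides. Our first result is the following.
\begin{quote}
{\it Every linear monoidal category embeds fully and faithfully into a
pivotal category, by a functor that preserves the tensor product but not
the unit.}
\end{quote}
No finiteness or exactness is assumed, and the category need not have a
unit to begin with.

String diagrams show what is at stake. In a monoidal category all wires
run down the page \cite{JS}. Duals allow a wire to turn around, but it
must remember how often it has turned. When the left and right duals
agree, so that the duality is an ambidextrous adjunction, only the
orientation of the wire is remembered. In a pivotal category the boxes
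may be rotated too, and diagrams are taken up to arbitrary isotopy of the
plane \cite{FY,Sel,TV}. A category embeds into a pivotal one exactly when
these extra moves prove no new equations between its morphisms.

For separate left and right duals the answer is known. Dawson, Par\'e and
Pronk \cite{DPP} described how to adjoin adjoints to a category, and
Delpeuch \cite{Del} proved that every monoidal category embeds fully and
faithfully into the free autonomous category on it. In that category the
iterated duals of an object are kept distinct. For symmetric categories,
where the two duals necessarily agree, the known embedding theorems start
from a trace \cite{JSV} or a partial trace \cite{MSS}. We know of no
earlier general embedding theorem for pivotal targets, and of no answer
to the question whether finitely many conditions characterize the
categories that embed.

The difficulty is feedback. With two-sided duals an output of a diagram
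can be led around to one of its inputs. An equation may then be applied
to a part of a diagram that the wires leave and re-enter, and such a step
has no meaning in the original category. In three or more dimensions
this does force new equations. We show that in the plane it cannot,
provided every box has an input and an output. The reason is that an
innermost directed cycle runs along the sides of the boxes that it meets,
so it survives whatever is substituted into them. We can therefore set
every diagram with a directed cycle equal to zero and evaluate the others
in the original category. That acyclic diagrams of this kind can be drawn
with all wires running downward is essentially a theorem of Kelly
\cite{DK} and of Di Battista and Tamassia \cite{DT}; its connection with
monoidal categories without unit was studied by Lu, Ye and Hu \cite{LYH}.
We prove the version that we need.

Preserving the unit amounts to admitting boxes with no inputs or no
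outputs. It is then easy to find a cancellation law that holds in the
presence of two-sided duals and fails for abelian groups. One might hope
that a few such laws would be sufficient. Our second result says that
they are not.
\begin{quote}
{\it No finite set of first-order axioms characterizes the monoidal
categories that embed, unit included, into pivotal categories. The same
holds for embeddings of symmetric monoidal categories into compact closed
or traced categories.}
\end{quote}
This is an analogue of Mal'cev's theorem \cite{Mal} that finitely many
conditions cannot characterize the semigroups that embed into groups. The
obstruction is a long chain of applications of the identity
$\tr(uv)=\tr(vu)$, of which only the two ends make sense without duals.

We remark that the second theorem uses the cyclicity of the pivotal
trace. If one asks only that each object have a two-sided dual, with no
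compatibility with morphisms, then the embedding theorem and the
cancellation law still apply, but we do not decide whether finitely many
axioms suffice.

\section{Planar diagrams and two-sided duals}

\subsection{Preliminaries}

All categories to be embedded are small, and $k$ is a commutative ring.
A {\em two-sided dual} of an object $B$ in a monoidal category is an
object $B^\vee$ with morphisms
\[
 i\maps \one\to B\ten B^\vee,\quad e\maps B^\vee\ten B\to\one,\qquad
 i'\maps \one\to B^\vee\ten B,\quad e'\maps B\ten B^\vee\to\one
\]
such that both $(i,e)$ and $(i',e')$ satisfy the zig-zag identities. A
{\em pivotal category} is a monoidal category with duals and a monoidal
natural isomorphism from the identity to the double dual. Its objects
have two-sided duals, and its endomorphisms have left and right traces.
Either trace satisfies $\tr(uv)=\tr(vu)$ and is the identity on
$\End(\one)$. The category is {\em spherical} if the two traces agree.
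See \cite{Sel,TV} for these facts. Monoidal functors are always strong.

\begin{defn}
A {\em semigroupal category} is a category $\C$ with a functor
$\ten\maps\C\times\C\to\C$ and an associativity isomorphism satisfying
the pentagon identity. It is {\em $k$-linear} if $\C$ is $k$-linear and
$\ten$ is bilinear. A {\em tensor functor} is a functor $F$ with a
natural isomorphism $FX\ten FY\cong F(X\ten Y)$ compatible with the
associativity isomorphisms.
\end{defn}

Fix a $k$-linear semigroupal category $\C$. A nonempty word in its
objects stands for their tensor product. By Mac Lane's coherence theorem
for associativity \cite{Mac}, which does not involve a unit, we may
suppress brackets.

\begin{defn}\label{diagram}
A {\em diagram} is a piecewise linear figure in a rectangle consisting of
\begin{itemize}
\item finitely many disjoint {\em boxes}, which are orientation
preserving embeddings of the square into the interior of the rectangle,
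and
\item finitely many disjoint oriented arcs and circles, called {\em
wires}, each labelled by an object of $\C$.
\end{itemize}
Wires meet the boxes and the boundary only at their endpoints, and every
endpoint lies on the top or bottom side of a box or of the rectangle.
Wires enter a box through its top side and leave it through its bottom
side. We write $\inp(v)$ and $\out(v)$ for the lists of wires entering
and leaving the box $v$, read from left to right on the square, and we
require both lists to be nonempty. Each box is labelled by a morphism of
$\C$ from the word of labels of $\inp(v)$ to that of $\out(v)$.
\end{defn}

Diagrams are taken up to isotopy of the rectangle relative to its
boundary, with the endpoints on the boundary in standard positions. An
isotopy may rotate the boxes. An endpoint on the boundary has sign $+$ if
its wire points downward there, and $-$ otherwise. Diagrams, read from
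top to bottom, are the morphisms of a strict monoidal category whose
objects are signed words. This category is pivotal \cite{FY,Sel}. The
dual of a word is obtained by reversing its order and its signs, the four
duality morphisms are nested cups and caps, and both transposes of a
diagram are its rotation by a half turn.

A diagram is {\em plain} if its top and bottom words are nonempty and all
their signs are $+$. A {\em directed cycle} is a closed walk that follows
the orientations of the wires and passes through boxes from any input to
any output. A circular wire counts as a directed cycle. A diagram with no
directed cycle is {\em acyclic}.

\subsection{The value of an acyclic diagram}

\begin{defn}
A {\em slicing} of a plain acyclic diagram is an ordering $v_1,\dots,v_n$
of its boxes together with lists of wires $w_0,\dots,w_n$ such that
\begin{itemize}
\item $w_0$ and $w_n$ list the wires at the top and at the bottom of the
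rectangle from left to right, and
\item for each $r$ there are lists $x,y$, possibly empty, with
$w_{r-1}=x\,\inp(v_r)\,y$ and $w_r=x\,\out(v_r)\,y$.
\end{itemize}
Its {\em value} is the composite of the morphisms $1_x\ten f_r\ten 1_y$
of $\C$, where $f_r$ is the label of $v_r$ and empty factors are omitted.
\end{defn}

A wire has only one starting point, so no list $w_r$ has a repeated
entry.

\begin{prop}\label{slice}
Every plain acyclic diagram $\Gamma$ has a slicing, and all its slicings
have the same value.
\end{prop}

\begin{proof}
We prove existence by induction on the number of boxes. If there are
none, the wires are disjoint arcs from the top to the bottom, so they
occur in the same order at both ends.

Otherwise, since $\Gamma$ is acyclic, there is a box $v$ whose inputs
$e_1,\dots,e_a$ all start on the top side of the rectangle, say at
$p_1,\dots,p_a$. Note that every wire can be continued to a directed path
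ending at the bottom, because every box has an output and $\Gamma$ is
acyclic.

For $r<a$ consider the simple closed curve which follows $e_r$, runs
along the top side of $v$ to $e_{r+1}$, follows $e_{r+1}$ backward, and
returns from $p_{r+1}$ to $p_r$ along the top of the rectangle. It bounds
a disc $\Omega_r$ that misses the bottom. The box $v$ lies outside
$\Omega_r$, since otherwise a directed path starting with an output of
$v$ could never leave $\Omega_r$. No wire meets the interior of
$\Omega_r$ either. Indeed, a directed path starting there could leave
only through $v$, and $v$ has no input between $e_r$ and $e_{r+1}$. Hence
$p_r$ and $p_{r+1}$ are neighbouring endpoints. The curve has $v$ on its
right hand side, so it runs counterclockwise around $\Omega_r$, and $p_r$
is to the left of $p_{r+1}$.

Thus $w_0=x\,\inp(v)\,y$. Delete a thin neighbourhood of the union of
$v$, the wires $e_r$ and the discs $\Omega_r$. What remains is
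homeomorphic to a rectangle containing a plain acyclic diagram with one
box fewer and with top list $x\,\out(v)\,y$. The inductive hypothesis
completes the slicing.

Now take two slicings. Let $v$ be the first box of the second, and
suppose that $v=v_r$ in the first. The list $\inp(v)$ is a block of
consecutive entries of $w_0$. For $s<r$ the list $\inp(v_s)$ is a
nonempty block of $w_{s-1}$ with no entry in common with $\inp(v)$. By
induction on $s$, it lies entirely to one side of $\inp(v)$, and
$\inp(v)$ is still a block of $w_s$. If $r>1$, the steps $r-1$ and $r$
therefore act on disjoint blocks of $w_{r-2}$. Exchanging them gives
another slicing, with the same value by the interchange law. Repeating
this, we may assume that both slicings begin with $v$. They then have the
same list $w_1$, and the same argument applies to the remaining steps.
\end{proof}

We write $\val\Gamma$ for this common value. For a plain diagram with a
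directed cycle we put $\val\Gamma=0$. Both acyclicity and slicings depend
only on which endpoints are joined by wires, so $\val$ is an isotopy
invariant. It is linear in the label of each box.

\subsection{Directed cycles and substitution}

Call a directed cycle {\em lateral} if each of its passages through a box
goes either from the first input to the first output, or from the last
input to the last output.

\begin{lem}\label{lateral}
A diagram that has a directed cycle has a lateral directed cycle.
\end{lem}

\begin{proof}
Shrink the boxes to vertices. There is a directed cycle that is a simple
closed curve. Choose such a cycle $Z$ with as few wires as possible in
its interior.

Suppose that a wire inside $Z$ starts at a vertex $v$ of $Z$. Every
vertex has an output, and no point of the boundary of the rectangle lies
inside $Z$. We can therefore continue this wire to a directed walk until
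it first meets $Z$ or repeats a vertex. If it repeats a vertex before
meeting $Z$, we obtain a simple directed cycle inside $Z$. If it meets
$Z$ at $v'$, we close it up with the directed arc of $Z$ from $v'$ to
$v$, taken to be empty when $v'=v$. In both cases the new cycle has its
interior within that of $Z$ and uses a wire from the interior of $Z$.
This contradicts the choice of $Z$. The same argument with the directions
reversed, using that every vertex has an input, shows that no wire inside
$Z$ ends on $Z$.

So at each of its vertices $Z$ uses an input and an output that are
adjacent in the cyclic order around the vertex. This order runs through
the inputs from first to last and then through the outputs from last to
first. Hence $Z$ is lateral.
\end{proof}

Let $K$ be a diagram with one distinguished box whose label is left
blank. We write $K[f]$ for the result of labelling this box by $f$. If
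$\Delta$ is a plain diagram with the appropriate top and bottom words, we
write $K[\Delta]$ for the result of replacing the box by $\Delta$.

\begin{prop}\label{subst}
Let $\Delta$ be plain and acyclic, and put $f=\val\Delta$. Then
$K[\Delta]$ is acyclic if and only if $K[f]$ is acyclic. If $K$ is plain,
then $\val K[\Delta]=\val K[f]$.
\end{prop}

\begin{proof}
A directed cycle of $K[\Delta]$ is not contained in $\Delta$. Replacing
each of its passages through $\Delta$ by a passage through the
distinguished box gives a directed cycle of $K[f]$.

Conversely, suppose that $K[f]$ has a directed cycle. By
Lemma~\ref{lateral} it has a lateral one. Choose a slicing of $\Delta$.
The first entries of $w_{r-1}$ and $w_r$ are either equal, or are an
input and an output of $v_r$. So $\Delta$ contains a directed path from
its first top endpoint to its first bottom endpoint. In the same way it
contains one joining the last endpoints. Substituting these paths into
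the lateral cycle gives a directed cycle of $K[\Delta]$.

Finally let $K$ be plain. If the two diagrams have directed cycles, both
values are zero. If not, take a slicing of $K[f]$ and replace the step at
the distinguished box by the steps of a slicing of $\Delta$. This is a
slicing of $K[\Delta]$, and it has the same value by the functoriality of
$\ten$.
\end{proof}

\subsection{The embedding theorem}

\begin{thm}[The embedding theorem]\label{main}
For every $k$-linear semigroupal category $\C$ there are a $k$-linear
spherical pivotal category $\Pv$ and a fully faithful $k$-linear tensor
functor $F\maps\C\to\Pv$. Moreover $\End_\Pv(\one)=k$, and
$\Pv(\one,FX)=\Pv(FX,\one)=0$ for every object $X$ of $\C$.
\end{thm}

\begin{proof}
The objects of $\Pv$ are the signed words. Its morphisms are the
$k$-linear combinations of diagrams modulo the following relations:
\begin{enumerate}
\item a diagram is linear in the label of each box;
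\item $K[\Delta]=K[\val\Delta]$ whenever $\Delta$ is plain and acyclic;
\item a diagram with a directed cycle is zero.
\end{enumerate}
Each family of relations is closed under composing and tensoring with
arbitrary diagrams. So $\Pv$ is the quotient of a linear pivotal category
by a tensor ideal, and is itself pivotal.

Let $u$ and $w$ be nonempty words with all signs $+$. The linear
extension of $\val$ respects the first and third relations by its
definition, and the second by Proposition~\ref{subst}. It gives a map
$\val\maps\Pv(u,w)\to\C(u,w)$. In the other direction, send $f$ to the
diagram $\langle f\rangle$ consisting of one upright box labelled $f$.
Clearly $\val\langle f\rangle=f$. Also
$\Gamma=\langle\val\Gamma\rangle$ in $\Pv$, by the second relation if
$\Gamma$ is acyclic and by the other two if it is not. Thus $\val$ is an
isomorphism.

Put $FX=(X,+)$ and $Ff=\langle f\rangle$. The second relation shows that
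$\langle-\rangle$ preserves identities, composites and tensor products.
Hence $F$ is a fully faithful functor. The boxes with inputs $X,Y$ and
single output $X\ten Y$, labelled by the identity, make it a tensor
functor.

A nonempty diagram without endpoints on the boundary has a directed
cycle, since a directed walk in it can be continued forever. The empty
diagram occurs in no relation. So $\End_\Pv(\one)=k$. For the same reason
both traces of an endomorphism of a nonempty word vanish, and $\Pv$ is
spherical. In a diagram $FX\to\one$ a directed walk can likewise be
continued forever, and in a diagram $\one\to FX$ it can be continued
backward forever. All such diagrams are therefore zero.
\end{proof}

\begin{cor}
Every semigroupal category, and in particular every monoidal category,
admits a faithful tensor functor to a pivotal category.
\end{cor}

\begin{proof}
Replace each hom-set by the free abelian group on it and apply
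Theorem~\ref{main} with $k=\mathbb Z$.
\end{proof}

\begin{cor}
Let $\M$ be a strict monoidal category presented by generating objects,
generating morphisms and equations between morphisms, where the source
and target of every generating morphism are nonempty words. Then $\M$
admits a faithful monoidal functor to a pivotal category. Consequently,
an equation between morphisms of $\M$ that follows from the defining
equations and the axioms of pivotal categories already holds in $\M$.
\end{cor}

\begin{proof}
The only morphism of $\M$ with empty source or empty target is the
identity of the empty word. Apply the previous corollary to the full
subcategory of nonempty words, and send the empty word to $\one$.
\end{proof}

The theorem has no braided analogue. A dualizable object $B$ is a retract
of $B\ten B^\vee\ten B$, so in a linear braided category $B\ten B=0$
forces $B=0$. On the other hand, any linear category with a zero object
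is a braided semigroupal category under the zero tensor product. This
example also shows that the vanishing of dimensions in $\Pv$ cannot be
avoided in general: over a field, $B\ten B=0$ and $\End(\one)=k$ imply
$\tr(1_B)=0$.

\section{The unit object}

In this section we require the embedding to preserve the unit as well.
We ask only that it be faithful.

\subsection{A cancellation law}

For symmetric categories, laws like the following one are a familiar
consequence of the yanking axiom for traces \cite{JSV}; we recall them
being associated with unpublished work of Plotkin. The proof below needs
neither a symmetry nor a pivotal structure.

\begin{prop}\label{cancel}
Let $B$ have a two-sided dual, and let $f,g\maps\one\to B$ satisfy
$f\ten 1_B=g\ten 1_B$. Then $f=g$.
\end{prop}

\begin{proof}
The map $f\mapsto e\circ(1\ten f)$ is a bijection
$\Hom(\one,B)\to\Hom(B^\vee,\one)$ by the zig-zag identities for $(i,e)$.
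The map $u\mapsto(u\ten 1)\circ i'$ is a bijection
$\Hom(B^\vee,\one)\to\Hom(\one,B)$ by those for $(i',e')$. Their
composite sends $f$ to
\[
 (e\ten 1_B)\circ(1_{B^\vee}\ten f\ten 1_B)\circ i',
\]
which depends only on $f\ten 1_B$.
\end{proof}

\begin{cor}
The full monoidal subcategory of abelian groups on $\mathbb Z$,
$\mathbb Q/\mathbb Z$ and $0$ admits no faithful monoidal functor to a
category in which every object has a two-sided dual.
\end{cor}

\begin{proof}
For $B=\mathbb Q/\mathbb Z$ we have $B\ten B=0$, so any two morphisms
$f,g\maps\mathbb Z\to B$ satisfy $f\ten 1_B=g\ten 1_B$. Their images are
equal by Proposition~\ref{cancel}.
\end{proof}

\subsection{Chains of traces}

Fix $n\geq 3$. Take symbols $B_1,\dots,B_{n-1}$, and let $B_0$ and $B_n$
both denote the empty word. For $1\leq j\leq n$ take generators
\[
 a_j\maps B_{j-1}\to B_j,\qquad b_j\maps B_j\to B_{j-1},
\]
and call $j$ their {\em index}. We shall impose the equations
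\begin{equation}\label{chain}
 a_jb_j=b_{j+1}a_{j+1}\maps B_j\to B_j\qquad(1\leq j\leq n-1).
\end{equation}
Put $s=b_1a_1$ and $s'=a_nb_n$. Both are endomorphisms of the unit. In a
pivotal category the equations \eqref{chain} imply
\begin{equation}\label{traces}
 s=\tr(b_1a_1)=\tr(a_1b_1)=\tr(b_2a_2)=\dots=\tr(a_nb_n)=s'.
\end{equation}
We construct a category in which \eqref{chain} holds but $s\neq s'$, and
in which nothing else obstructs an embedding.

A {\em graph} is a diagram with its embedding in the plane forgotten. It
consists of finitely many boxes labelled by the generators, two signed
words in $B_1,\dots,B_{n-1}$, a matching of all the endpoints by wires
that respects labels and orientations, and finitely many labelled
circles. Boxes may now lack inputs or outputs, as those of index $1$ and
$n$ do. Isomorphism classes of graphs form a compact closed category $\W$
under gluing and disjoint union, as in \cite{KL}. The acyclic graphs with
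all signs $+$, the empty word being allowed, form a symmetric strict
monoidal subcategory $\A$. The {\em degree} of a graph is its number of
boxes. It is additive under composition and tensor product. One box {\em
feeds} another if a wire runs from the first to the second.

Let $U\maps\W\to\K$ be the quotient by the monoidal congruence generated
by \eqref{chain} and by the identification of all parallel graphs of
degree at least $3$. The category $\K$ is compact closed. Both sides of
\eqref{chain} have degree $2$. So $U$ identifies a graph of degree $0$ or
$1$ only with itself, and a graph of degree $2$ only with graphs of
degree $2$.

Let $T=\{1,t,t^2,0\}$ be the commutative monoid with zero in which
$t^3=0$. We regard it as a compact closed category with one object.

\begin{defn}
For $2\leq i\leq n-1$ and a morphism $x$ of $\A$, define
$\varphi_i(x)\in T$ by
\[
 \varphi_i(x)=
 \begin{cases}
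 t^{\deg x}&\text{if every box of $x$ has index less than $i$},\\
 t^2&\text{if $x$ has just two boxes, $a_i$ and $b_i$, and $a_i$ feeds $b_i$},\\
 0&\text{otherwise.}
 \end{cases}
\]
\end{defn}

\begin{lem}\label{mult}
We have $\varphi_i(x\ten y)=\varphi_i(x)\varphi_i(y)$, and also
$\varphi_i(xy)=\varphi_i(x)\varphi_i(y)$ when the composite is defined,
except possibly when $x$ and $y$ each have exactly one box and both boxes
have index $i$.
\end{lem}

\begin{proof}
If the total degree is at least $3$, both sides are zero. A morphism of
$\A$ of degree $0$ is a permutation of wires, and composing or tensoring
with it changes neither the boxes nor which of them feed which. There
remains the case of two factors of degree $1$ whose indices are not both
$i$. Then each side is $t^2$ if both indices are less than $i$, and is
zero otherwise.
\end{proof}

\begin{lem}\label{allnone}
Each $\varphi_i$ takes the same value on the two sides of \eqref{chain},
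while $\varphi_i(s)=t^2$ and $\varphi_i(s')=0$. If $x$ and $y$ are
morphisms of $\A$ with $Ux=Uy$, then $\varphi_i(x)=\varphi_i(y)$ holds
either for all $i$ or for none.
\end{lem}

\begin{proof}
The values on $s$ and $s'$ are immediate, and the last assertion is clear
except in degree $2$. Two graphs of degree $2$ have the same image under
$U$ exactly when they are joined by a sequence of moves
\[
 z[a_jb_j]\longleftrightarrow z[b_{j+1}a_{j+1}]\qquad(1\leq j\leq n-1).
\]
Here $z$ is a graph of degree $0$ with a chosen wire labelled $B_j$, and
$z[h]$ is the result of inserting $h$ into that wire. A given graph is
the left side of at most one move, and the right side of at most one,
because $z$ and its chosen wire are recovered by deleting the two boxes
and joining the loose ends. It is both a left side and a right side only
if its two boxes feed each other. In that case the chosen wire is a
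circle for both moves.

It follows that if the chosen wire of a move is an arc, then its two
sides admit no other move and form a whole equivalence class. For such a
pair in $\A$, we have $\varphi_i(z[a_jb_j])=t^2$ when $j<i$, and
$\varphi_i(z[b_{j+1}a_{j+1}])=t^2$ when $j+1\leq i$. In all other cases
the values are zero. So every $\varphi_i$ agrees on the pair. This
applies in particular to the two sides of \eqref{chain}.

The remaining classes with more than one element have the form
$\{z'\ten c_1,\dots,z'\ten c_n\}$. Here $z'$ has degree $0$, $c_1=s$,
$c_n=s'$, and for $1<j<n$ the graph $c_j$ is a directed cycle through
$a_j$ and $b_j$. Only the first and last members can lie in $\A$, and
every $\varphi_i$ distinguishes them.
\end{proof}

\subsection{No finite set of axioms suffices}

\begin{thm}\label{malcev}
For every $m\geq 0$ there is a symmetric strict monoidal category $\M$
with finite hom-sets such that
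\begin{itemize}
\item no monoidal functor from $\M$ to a pivotal category is faithful,
and
\item any $m$ morphisms of $\M$ lie in a symmetric monoidal subcategory,
containing all the objects, that admits a faithful symmetric monoidal
functor to a compact closed category.
\end{itemize}
\end{thm}

\begin{proof}
Take $n=m+3$. For parallel morphisms of $\A$ write $x\sim y$ if $Ux=Uy$
and $\varphi_i(x)=\varphi_i(y)$ for all $i$. We check that this is a
monoidal congruence. If $x\sim y$ and $x\neq y$, then both have degree at
least $2$. Composing or tensoring them with a morphism of degree $0$
changes none of their values under the $\varphi_i$. Doing so with a
morphism of positive degree makes all these values zero. In either case
the images under $U$ remain equal.

Let $\M=\A/{\sim}$. Its hom-sets are finite, since there are only
finitely many acyclic graphs of degree at most $2$ with a given boundary,
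and all parallel graphs of higher degree are identified. By
Lemma~\ref{allnone}, the equations \eqref{chain} hold in $\M$ and
$s\neq s'$. By \eqref{traces}, every monoidal functor from $\M$ to a
pivotal category identifies $s$ with $s'$. This proves the first
assertion.

Let $\N$ be the symmetric monoidal subcategory generated by all the
objects and $m$ given morphisms. A morphism of $\N$ of degree $1$ is
built from morphisms of degree $0$ and exactly one of the given morphisms
of degree $1$. Hence at most $m$ indices occur among the morphisms of
$\N$ of degree $1$. There are $m+1$ integers $i$ with $2\leq i\leq n-1$,
so we may choose one that does not occur. By Lemma~\ref{mult},
$\varphi_i$ restricts to a symmetric monoidal functor $\N\to T$. By
Lemma~\ref{allnone}, the functor
\[
 (U,\varphi_i)\maps\N\to\K\times T
\]
is faithful. Its target is compact closed.
\end{proof}

To speak of axioms, regard a strict monoidal category as a first-order
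structure on its set of morphisms, with objects identified with identity
morphisms. The operations are source, target, unit, tensor product and
composition, together with the symmetry in the symmetric case. We make
composition total by setting $xy=x$ when the composite is undefined. The
substructures are then the monoidal, or symmetric monoidal,
subcategories.

\begin{cor}\label{axioms}
Let $\mathcal X$ be any class of pivotal categories that contains the
compact closed categories, such as the pivotal, the spherical or the
ribbon categories. The class of strict monoidal categories admitting a
faithful monoidal functor to a member of $\mathcal X$ is not finitely
axiomatizable in first-order logic.
\end{cor}

\begin{proof}
The class is closed under substructures. If it were finitely
axiomatizable, then by the \L o\'s--Tarski theorem \cite{Hod} it would be
defined by a single universal sentence, say with $m$ variables. Any $m$
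elements of the category $\M$ of Theorem~\ref{malcev} lie in a
substructure belonging to the class. So $\M$ would satisfy the sentence,
although it does not belong to the class.
\end{proof}

\begin{cor}
The class of symmetric strict monoidal categories admitting a faithful
symmetric monoidal functor to a compact closed category is not finitely
axiomatizable. The same is true with traced symmetric monoidal categories
in place of compact closed ones.
\end{cor}

\begin{proof}
The proof of Corollary~\ref{axioms} applies without change to the first
class. The two classes coincide, because compact closed categories are
traced and every traced symmetric monoidal category embeds fully and
faithfully into a compact closed one \cite{JSV}.
\end{proof}

\end{document}
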